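\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{chngcntr}
\usepackage[colorlinks=true]{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Roman{section}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcounter{intro}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{intro-conjecture}[intro]{Conjecture}
\newtheorem{intro-theorem}[intro]{Theorem}
\newtheorem{intro-corollary}[intro]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\NN}{\mathbf N}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title[Dimca's variance conjecture in three variables]{Dimca's variance conjecture for nondegenerate polynomials in three variables}
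\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimca conjectured that the spectrum at infinity $\alpha_1\le\dots\le\alpha_\mu$ of a tame polynomial has variance at least $(\alpha_\mu-\alpha_1)/12$. We prove this for every convenient Newton nondegenerate polynomial in three variables. The corresponding statement in two variables is due to Br\'elivet. The main step is an inequality for convex piecewise linear functions on the positive octant, which we establish one sublevel set at a time.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon\CC^n\to\CC$ be a tame polynomial with total Milnor number $\mu\ge1$. The limit mixed Hodge structure at infinity on the cohomology of its fibers determines rational numbers $\alpha_1\le\dots\le\alpha_\mu$, the \emph{spectrum at infinity} of $f$; see \cite{Sabbah}. We normalize them so that $\alpha_i+\alpha_{\mu+1-i}=n$. This paper concerns the following conjecture of Dimca \cite{Dimca}.

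\begin{intro-conjecture}\label{conj}
The spectrum at infinity satisfies
$$\frac1\mu\sum_{i=1}^\mu\Big(\alpha_i-\frac n2\Big)^2\ \ge\ \frac{\alpha_\mu-\alpha_1}{12}.$$
\end{intro-conjecture}

Equality holds for weighted homogeneous polynomials \cite{Hertling}, \cite{Dimca}. Br\'elivet \cite{Br02} proved the conjecture for convenient Newton nondegenerate polynomials in two variables. For the analogous question about Laurent polynomials, see the work of Douai \cite{Do18}, \cite{Do26}. As far as we know, the case of nondegenerate polynomials in three variables has remained open. Our main result settles it.

\begin{intro-theorem}\label{main}
Conjecture~\ref{conj} holds for every convenient Newton nondegenerate polynomial in three variables.
\end{intro-theorem}

There is no condition on the size or the shape of the Newton polytope. The bound is attained not only by weighted homogeneous polynomials, but also by polynomials whose spectrum is not that of a weighted homogeneous one; see Example~\ref{example}. Our argument does not cover degenerate polynomials.

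\begin{intro-corollary}\label{sums}
Conjecture~\ref{conj} holds, in any number of variables, for sums $f_1+\dots+f_r$ of convenient nondegenerate polynomials in disjoint sets of at most three variables each.
\end{intro-corollary}

Conjecture~\ref{conj} is the global counterpart of Hertling's conjecture \cite{Hertling}, which predicts the opposite inequality for the spectrum of an isolated hypersurface singularity. That statement holds for plane curves \cite{Saito}, \cite{Br04}. It was recently disproved in four variables by Becerra, Katzarkov and Lupercio \cite{BKLa}, \cite{BKLb}; see also \cite{JKSY}.

The proof of Theorem~\ref{main} starts from a formula of Libgober--Wood type for the variance, in the spirit of \cite{LW}, \cite{Batyrev}, \cite{Do18}. We use it to reduce to the nonnegativity of a linear functional on convex piecewise linear functions (Theorem~\ref{key}). The functional depends on a lattice point $m$ of smallest Newton degree, which need not be $(1,1,1)$. Its negative terms come from the corners of the Newton polytope in the coordinate planes. We write it as an integral over a family of star-shaped neighborhoods of $m$, and retriangulate the complement of each neighborhood. The integrand can be negative. However, after adding a correction whose integral is controlled by a balancing condition, it is bounded below by a sum of nonnegative terms, one for each cone.

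\section{The variance and the Newton polytope}

\subsection{Preliminaries}\label{prelim}
Let $f\in\CC[x_1,x_2,x_3]$, and let $P$ be the convex hull of the origin and the exponents of $f$. We assume that $f$ is \emph{convenient}, that is, a positive power of each variable occurs in $f$. We also assume that it is \emph{nondegenerate}, that is, for each face of $P$ not containing $0$, the corresponding part of $f$ has no critical point in $(\CC^*)^3$. Such a polynomial is tame \cite{Broughton}. On the octant $C=\RR^3_{\ge0}$ we have the convex piecewise linear function
$$\nu(x)=\min\{r\ge0\mid x\in rP\}.$$

The only input from Hodge theory, besides the symmetry of the spectrum, is the formula
\begin{equation}\label{spectrum}
\Sp(t):=\sum_{i=1}^\mu t^{\alpha_i}=\sum_{I\subseteq\{1,2,3\}}(-1)^{3-|I|}(1-t)^{|I|}\sum_{x\in\NN^I}t^{\nu(x)}.
\end{equation}
It follows from Sabbah's identification of the spectrum at infinity with the Newton spectrum \cite{Sabbah}, together with \cite{Kouchnirenko}; see also \cite{MT}. We put
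$$c=\min\{\nu(x)\mid x\in\ZZ^3_{>0}\}.$$

\begin{lemma}\label{alpha}
If $\mu\ge1$, then $\alpha_1\ge c$.
\end{lemma}

\begin{proof}
Sorting the lattice points in (\ref{spectrum}) by their support gives
$$\Sp(t)=\sum_I(-t)^{3-|I|}(1-t)^{|I|}\sum_{x\in\ZZ_{>0}^I}t^{\nu(x)}.$$
If $\alpha<c$ and $\alpha\le 3/2$, only the terms with $|I|=2$ can contribute to the coefficient of $t^\alpha$, and their contribution is nonpositive. Since $\alpha_1\le3/2$, the assertion follows.
\end{proof}

We now fix the notation used throughout. The letters $i,j,k$ stand for a permutation of $1,2,3$. We write $e_i$ for the standard basis vectors, $x_i(\cdot)$ for the coordinates, and $H_k=\{x_k=0\}$.

Choose a triangulation into lattice triangles of the union of the facets of $P$ not containing $0$. The cones over it form a simplicial fan $\Sigma$ with support $C$. We identify a ray with its primitive generator $\rho$. Then $v_\rho:=1/\nu(\rho)$ is a positive integer, and we abbreviate $v_i=v_{e_i}$. For a simplicial cone $\tau$, let $d_\tau$ be the index of the lattice generated by its rays in $\ZZ^3\cap\RR\tau$.

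If $B\subseteq C$ is a union of rational cones of the same dimension, we denote by
$$V(B)=\int_Be^{-\nu}$$
the normalized lattice volume of $P\cap B$. The symbol $V(B\cap H_k)$ always denotes a two-dimensional volume. For $\tau\in\Sigma$ we have
$$V_\tau:=V(\tau)=d_\tau\prod_{\rho\in\tau}v_\rho.$$
We also put $V_I=V(\RR^I_{\ge0})$, with $V_\emptyset=1$.

A \emph{wall} is a two-dimensional cone. A ray or a wall is \emph{outer} if it lies in $\partial C$, and \emph{inner} otherwise. We denote by $\mathcal R_k$ the set of rays of $\Sigma$ in $H_k$ other than $e_i$ and $e_j$.

Let $\varphi$ be a function on $C$ given by a linear form $\varphi_\sigma$ on each maximal cone $\sigma\in\Sigma$. Its \emph{jump} $J_\tau$ across an inner wall $\tau=\langle\rho,\rho'\rangle=\sigma\cap\sigma'$ is defined by
$$\varphi_\sigma-\varphi_{\sigma'}=\frac{J_\tau}{d_\tau}\det(\rho,\rho',\cdot\,),$$
where $\rho,\rho'$ are ordered so that the determinant is nonnegative on $\sigma$. The function $\varphi$ is convex if and only if all $J_\tau\ge0$. In the same way, $\varphi|_{H_k}$ has a jump $J_\rho$ across each $\rho\in\mathcal R_k$. For an outer wall $\tau\subset\sigma\cap H_k$ we put $s_\tau=\varphi_\sigma(e_k)$. Finally, let $s_{ij}$ be the one-sided derivative of $\varphi$ at $e_i$ in the direction $e_j$. Then
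\begin{equation}\label{g}
g_{ij}:=\varphi(e_j)-s_{ij}=\sum_{\rho\in\mathcal R_k}J_\rho\,x_i(\rho).
\end{equation}

\subsection{A formula for the second moment}
The next lemma is a form of the toric Libgober--Wood identity; compare \cite{Batyrev}, \cite{Do18}. We include the short proof.

\begin{lemma}\label{complete}
Let $\psi\colon\RR^r\to\RR$ be positive away from $0$ and linear on the cones of a complete rational fan. Then, as $s\to0^+$,
$$s^r\sum_{x\in\ZZ^r}e^{-s\psi(x)}=\int_{\RR^r}e^{-\psi}+\frac{s^2}{12}\sum_\tau J_\tau\int_\tau e^{-\psi}+O(s^3),$$
where $\tau$ runs over the cones of codimension one and $J_\tau$ is the jump of $\psi$.
\end{lemma}

\begin{proof}
Both sides are unchanged by subdivision, so we may assume that the fan is unimodular. For a cone $\eta$ put $U_\eta=\int_\eta e^{-\psi}=\prod_{\rho\in\eta}\psi(\rho)^{-1}$. The lattice sum equals
$$\sum_\eta\prod_{\rho\in\eta}\Big(\frac1{s\psi(\rho)}-\frac12+\frac{s\psi(\rho)}{12}+\cdots\Big).$$
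The coefficient of $s^{-r}$ is $\int e^{-\psi}$, and that of $s^{1-r}$ vanishes. The coefficient of $s^{2-r}$ is
$$\frac1{12}\sum_\tau U_\tau\big(\psi(\rho'_\tau)+\psi(\rho''_\tau)\big)+\sum_{\operatorname{codim}\eta=2}U_\eta\Big(1-\frac{N_\eta}4\Big).$$
Here $\rho'_\tau,\rho''_\tau$ complete $\tau$ to maximal cones, and $N_\eta$ is the number of maximal cones containing $\eta$.

If $\rho'_\tau+\rho''_\tau+\sum_{\rho\in\tau}b_{\tau,\rho}\,\rho=0$ is the relation at $\tau$, then
$$J_\tau=\psi(\rho'_\tau)+\psi(\rho''_\tau)+\sum_{\rho\in\tau}b_{\tau,\rho}\psi(\rho).$$
For fixed $\eta$, the integers $b_{\tau,\rho}$ with $\tau=\langle\eta,\rho\rangle$ are the self-intersection numbers of the invariant curves on a smooth complete toric surface. Their sum is $12-3N_\eta$ by \cite[\S2.5]{Fulton}, and the lemma follows.
\end{proof}

We apply the notation of \S\ref{prelim} to $\varphi=\nu$, and set
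$$K_{123}=\sum_{\tau\text{ inner}}V_\tau J_\tau+\sum_{\tau\text{ outer}}V_\tau s_\tau,\qquad
K_{ij}=\sum_{\rho\in\mathcal R_k}v_\rho J_\rho+v_is_{ij}+v_js_{ji},$$
where $\tau$ runs over walls. We also set $K_i=1/v_i$ and $K_\emptyset=0$.

\begin{proposition}\label{moment}
We have $\mu=\sum_I(-1)^{3-|I|}V_I$ and
$$6\sum_{l=1}^\mu\Big(\alpha_l-\frac32\Big)^2-\frac32\mu=\sum_I(-1)^{3-|I|}\big((3-|I|)V_I+K_I\big).$$
\end{proposition}

\begin{proof}
Extend $\nu$ to $\RR^3$ so that it is even in each variable, and put
$$W_I=2^{-|I|}\sum_{x\in\ZZ^I}e^{-s\nu(x)}.$$
The jump of this extension across a coordinate hyperplane is twice its one-sided normal derivative. Lemma~\ref{complete} therefore gives
$$s^{|I|}W_I=V_I+\frac{s^2}{12}K_I+O(s^3).$$
Since $\sum_{x\in\NN^I}e^{-s\nu(x)}=\sum_{I'\subseteq I}2^{|I'|-|I|}W_{I'}$, formula (\ref{spectrum}) becomes
$$\sum_le^{-s(\alpha_l-3/2)}=\sum_I\Big(-\cosh\frac s2\Big)^{3-|I|}\Big(2\sinh\frac s2\Big)^{|I|}W_I.$$
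It remains to compare the coefficients of $s^0$ and $s^2$.
\end{proof}

\section{Reduction to an inequality for convex functions}

\subsection{A linear functional}
Fix $m=(m_1,m_2,m_3)\in\ZZ^3_{>0}$, with the coordinates ordered so that $m_3\le m_1,m_2$, and put $a_k=1/m_k$. For $\varphi$ as in \S\ref{prelim} and a maximal cone $\sigma$, let
$$\delta_\sigma=\varphi(m)-\varphi_\sigma(m).$$
If $\tau$ is an outer wall of $\sigma$, we put $\delta_\tau=\delta_\sigma$. We also consider
\begin{align*}
M&=m_1\varphi(e_1)+m_2\varphi(e_2)+m_3\varphi(e_3)-\varphi(m),\\
M_i&=m_i\varphi(e_i)+m_js_{ij}+m_ks_{ik}-\varphi(m)=M-m_jg_{ij}-m_kg_{ik}.
\end{align*}
When $\varphi$ is convex, $\delta_\sigma$ and $M$ are nonnegative. To the outer rays we attach the numbers
$$L_\rho=a_kJ_\rho\quad\text{for }\rho\in\mathcal R_k,\qquad L_{e_i}=a_ja_kM_i.$$
All of these depend linearly on $\varphi$, and hence so does
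\begin{equation}\label{Phi}
\begin{split}
\Phi(\varphi)={}&\sum_\sigma V_\sigma\delta_\sigma-\sum_ka_k\sum_{\tau\subset H_k}V_\tau\delta_\tau+\sum_{\tau\text{ inner}}V_\tau J_\tau\\
&-\sum_{\rho\text{ outer}}v_\rho L_\rho+a_1a_2M.
\end{split}
\end{equation}
The volumes here are always those of $P$; they do not vary with $\varphi$.

\begin{theorem}\label{key}
If $\varphi$ is convex, then $\Phi(\varphi)\ge0$.
\end{theorem}

The proof occupies \S\S\ref{chords}--\ref{end}. We first deduce the main result.

\subsection{Proof of Theorem~\ref{main}}
Choose $m$ with $\nu(m)=c$, and take $\varphi=\nu$. Since $\alpha_\mu-\alpha_1=3-2\alpha_1$, by Lemma~\ref{alpha} it suffices to prove that
$$D:=6\sum_l\Big(\alpha_l-\frac32\Big)^2-\Big(\frac32-c\Big)\mu$$
is nonnegative. Put $\mu_k=V_{ij}-v_i-v_j+1$.

\begin{lemma}\label{identity}
We have $D=\Phi(\nu)+\kappa M+\sum_k(1-a_k)R_k$, where
\begin{align*}
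\kappa&=\sum_iv_i(1-a_j)(1-a_k)+a_1+a_2+a_3-2-a_1a_2,\\
R_k&=(m_k-c)\mu_k-\sum_{\rho\in\mathcal R_k}v_\rho J_\rho+v_ig_{ij}+v_jg_{ji}+(v_i-1)(v_j-1)\Big(\frac{m_i}{v_i}+\frac{m_j}{v_j}\Big).
\end{align*}
\end{lemma}

\begin{proof}
Integrating the partial derivatives of $e^{-\nu}$ over $C$ and over $C\cap H_k$ gives
\begin{align*}
\sum_\sigma V_\sigma\delta_\sigma&=cV_{123}-\sum_km_kV_{ij},\\
\sum_{\tau\subset H_k}V_\tau\delta_\tau&=cV_{ij}-m_jv_i-m_iv_j-m_k\sum_{\tau\subset H_k}V_\tau s_\tau.
\end{align*}
We substitute these in (\ref{Phi}), and use Proposition~\ref{moment} and $s_{ij}=1/v_j-g_{ij}$. The terms involving $V_{123}$, $J_\tau$ and $s_\tau$ cancel, and we obtain
\begin{multline*}
D-\Phi(\nu)=\sum_k(1-a_k)\Big((m_k-c)\mu_k-\sum_{\rho\in\mathcal R_k}v_\rho J_\rho+v_ig_{ij}+v_jg_{ji}\Big)\\
+\Big(\sum_ia_ja_kv_i-a_1a_2\Big)M+E(c),
\end{multline*}
where
\begin{multline*}
E(c)=\sum_k\Big((1-a_k)(m_k-c)(v_i+v_j-1)-a_k(m_jv_i+m_iv_j)-\frac{v_i}{v_j}-\frac{v_j}{v_i}\Big)\\
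+\sum_i\Big((c+2)v_i+\frac1{v_i}\Big)-c-3.
\end{multline*}
The function $E$ is affine, with slope $\sum_iv_i(a_j+a_k-1)+2-\sum_ka_k$. Expanding its value at $c_0=\sum_im_i/v_i$ gives
$$E(c_0)=\sum_k(1-a_k)(v_i-1)(v_j-1)\Big(\frac{m_i}{v_i}+\frac{m_j}{v_j}\Big).$$
Since $c=c_0-M$, the lemma follows.
\end{proof}

In view of Theorem~\ref{key}, it is enough to check that $\kappa\ge0$, and that $R_k\ge0$ whenever $m_k\ge2$. Since all $v_i\ge1$, we have
$$\kappa\ge(1-a_3)(1-a_1-a_2).$$
This is nonnegative, because either $m_3=1$ or $m_1,m_2\ge2$.

Suppose that $m_k\ge2$. If $\mathcal R_k$ is empty, then $\mu_k=(v_i-1)(v_j-1)$ and
$$R_k=\mu_k\Big(m_k+\frac{m_i}{v_i}+\frac{m_j}{v_j}-c\Big)\ge\mu_kM\ge0.$$
Otherwise, choose $\rho_0\in\mathcal R_k$ with $v=v_{\rho_0}$ maximal. The triangles with vertices $0,v_ie_i,v\rho_0$ and $0,v\rho_0,v_je_j$ lie in $P$. Hence $V_{ij}\ge v(v_i+v_j)$, and so $\mu_k\ge2v-1$. The definition of $c$ gives $c\le\nu(\rho_0+e_k)\le1+1/v$. Moreover,
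$$\sum_{\rho\in\mathcal R_k}J_\rho\le\sum_{\rho\in\mathcal R_k}J_\rho\min\{x_i(\rho),x_j(\rho)\}=\nu(e_i)+\nu(e_j)-\nu(e_i+e_j)\le2.$$
Using (\ref{g}), we conclude that
$$R_k\ge(m_k-c)\mu_k-\sum_{\rho\in\mathcal R_k}(v_\rho-2)J_\rho\ge\Big(1-\frac1v\Big)(2v-1)-2\max\{v-2,0\}\ge0.$$
This proves Theorem~\ref{main}, granting Theorem~\ref{key}. \qed

\section{The proof of the inequality}

From now on $\varphi$ is convex. For a wall $\tau=\langle\rho,\rho'\rangle$ we put
$$n_\tau=|\det(\rho,\rho',m)|\in\NN,$$
and we call $\tau$ \emph{radial} if $n_\tau=0$. If $\tau=\sigma\cap\sigma'$ is an inner wall of $\Sigma$, then
\begin{equation}\label{jump}
|\delta_\sigma-\delta_{\sigma'}|=J_\tau n_\tau/d_\tau.
\end{equation}

\subsection{Chords}\label{chords}
We first bound the numbers $L_\rho$ by jumps across inner walls. For an outer ray $\rho$ and a ray $q$, put
$$r_\rho(q)=\min\{a_kx_k(q)\mid\rho\in H_k\}.$$

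\begin{lemma}\label{L}
For every outer ray $\rho$ we have
$$L_\rho\le\sum_{\tau=\langle\rho,q\rangle\ \mathrm{inner}}\frac{J_\tau}{d_\tau}\,r_\rho(q).$$
If a wall $\tau$ in this sum is radial, then $a_kx_k(q)\le d_\tau$ for every $k$ with $\rho\in H_k$.
\end{lemma}

\begin{proof}
If $\rho\in\mathcal R_k$, we add the differences $\varphi_\sigma-\varphi_{\sigma'}$ around $\rho$ and restrict to $H_k$. This gives $J_\rho=\sum_\tau J_\tau x_k(q)/d_\tau$, so the formula holds with equality.

Suppose that $\rho=e_i$, and let $\psi$ be the restriction of $\max_{\sigma\ni e_i}\varphi_\sigma$ to $\langle e_j,e_k\rangle$. By convexity, $\varphi(m)\ge m_i\varphi(e_i)+\psi(m_je_j+m_ke_k)$. Therefore
$$M_i\le m_j\psi(e_j)+m_k\psi(e_k)-\psi(m_je_j+m_ke_k)=\sum_\tau\frac{J_\tau}{d_\tau}\min\{m_jx_k(q),m_kx_j(q)\},$$
and we multiply by $a_ja_k$.

Finally, if $\tau$ is radial, then $d_\tau m=l\rho+l'q$ with $l,l'\in\ZZ$. The $k$-th coordinate gives $d_\tau m_k=l'x_k(q)$. Hence $l'\ge1$, and the last assertion follows.
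\end{proof}

\begin{lemma}\label{corner}
Let $\rho\in H_3$ and $\rho'\in H_2$ be rays of $\Sigma$ different from $e_1$, and let $B=\langle e_1,\rho,\rho'\rangle$. Put $X=v_\rho x_2(\rho)$ and $Y=v_{\rho'}x_3(\rho')$. Then
$$V(B)-a_3V(B\cap H_3)-a_2V(B\cap H_2)+a_2a_3v_1\ge(X-a_2)(Y-a_3)\ge0.$$
The same holds after any permutation of the coordinates.
\end{lemma}

\begin{proof}
Write $A_k=V(B\cap H_k)$, so that $A_3\ge v_1X$ and $A_2\ge v_1Y$. The pyramid over $P\cap B\cap H_3$ with apex $v_{\rho'}\rho'$ lies in $P\cap B$ and has normalized volume $A_3Y$.

Let $q$ be the ray of $\Sigma$ next to $e_1$ in $H_3$. The part of our pyramid in $\langle e_1,q,\rho'\rangle$ is a pyramid with apex $v_qq$ over a triangle of normalized area $v_1Y$ in $H_2$. We may enlarge this triangle to $P\cap B\cap H_2$, which shows that
$$V(B)\ge A_3Y+(A_2-v_1Y)\ge A_3Y+a_2(A_2-v_1Y).$$
The expression in the lemma is thus at least $(A_3-a_2v_1)(Y-a_3)\ge(X-a_2)(Y-a_3)$.
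\end{proof}

A \emph{chord} is an inner wall both of whose rays are outer. A chord $\tau=\langle\rho,\rho'\rangle$ of $\Sigma$ is the full intersection of $C$ with a plane. Hence the convex function
$$h_\tau=\max\{0,\pm\det(\rho,\rho',\cdot\,)\}$$
is linear on the cones of $\Sigma$. We choose the sign so that $h_\tau(m)=0$. The only nonzero jump of $h_\tau$ across an inner wall is $J_\tau=d_\tau$.

\begin{proposition}\label{chord}
For every chord $\tau$ of $\Sigma$ we have $\Phi(h_\tau)\ge0$.
\end{proposition}

\begin{proof}
We prove the stronger statement in which the last term of (\ref{Phi}) is replaced by $a_1a_2a_3M$. It is symmetric in the coordinates, so we may assume that
$$\rho=(p,b,0),\qquad\rho'=(p',0,b'),\qquad b,b'>0.$$
The plane of $\tau$ is then defined by $bb'x_1-pb'x_2-p'bx_3$. If $\rho$ or $\rho'$ is a coordinate ray, we can also arrange that $h_\tau(e_1)>0$.

Write $v=v_\rho$, $v'=v_{\rho'}$, $d=d_\tau$, $n=n_\tau$, $\xi=a_2b$ and $\eta=a_3b'$. Let $B$ be the closure of the set where $h_\tau>0$. We have $\delta_\sigma=n$ for $\sigma\subseteq B$, and $\delta_\sigma=0$ otherwise. If $h_\tau(e_i)>0$, then $M_i=-n$. Applying Lemma~\ref{L} to $\rho$ and $\rho'$, we see that it is enough to prove
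\begin{equation}\label{hinge}
n\beta+d^2vv'-v\eta-v'\xi+a_1a_2a_3M\ge0,
\end{equation}
where
$$\beta=V(B)-\sum_ka_kV(B\cap H_k)+\sum_{h_\tau(e_i)>0}a_ja_kv_i.$$
Note that $M=m_1bb'$ if $h_\tau(e_1)>0$, and $M=m_1bb'-n$ otherwise.

If $n=0$, then $\xi,\eta\le d$ by Lemma~\ref{L}. The left-hand side of (\ref{hinge}) is then at least $(dv-\xi)(dv'-\eta)\ge0$.

Suppose that $n\ge1$ and $h_\tau(e_1)>0$. The left-hand side of (\ref{hinge}) is at least $n\beta+(v-\xi)(v'-\eta)$. This is nonnegative, since Lemma~\ref{corner} gives
$$\beta\ge(vb-a_2)(v'b'-a_3)\ge|v-\xi|\cdot|v'-\eta|.$$

In the remaining case $n\ge1$, $p,p'>0$, and $B=\langle\rho,e_2,\rho'\rangle\cup\langle e_3,e_2,\rho'\rangle$. The left-hand side of (\ref{hinge}) is at least
$$n(\beta-a_1a_2a_3)+(v-\xi)(v'-\eta).$$
The first of the two cones contributes at least $V(B\cap H_3)v'b'$ to $V(B)$. To the second we apply Lemma~\ref{corner}, with $e_3$ in place of $e_1$. Since $V(B\cap H_3)\ge v$ and $v_2\ge a_2$, we obtain
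$$\beta-a_1a_2a_3\ge v(b'-a_3)\ge0.$$
We are done unless $(v-\xi)(v'-\eta)<0$. In that case we may assume, after exchanging the last two coordinates, that $\eta>v'$ and $\xi<v$. Then $(v-\xi)(\eta-v')\le v(a_3b'-1)\le v(b'-a_3)$, as required.
\end{proof}

The function $\varphi-\sum_\tau(J_\tau/d_\tau)h_\tau$, with the sum taken over the chords, is again convex. By Proposition~\ref{chord} and linearity, we may assume for the rest of the proof that
\begin{equation}\label{nochord}
J_\tau=0\quad\text{for every chord }\tau\text{ of }\Sigma.
\end{equation}

\subsection{Sublevel sets}
For $t>0$ different from all $\delta_\sigma$, let
$$\Omega_t=\bigcup_{\delta_\sigma<t}\sigma,\qquad B_t=\bigcup_{\delta_\sigma>t}\sigma,$$
and let $\Gamma_t$ be the boundary of $\Omega_t$ in $\RR^3$.

\begin{lemma}\label{star}
If $x\in\Omega_t$ and $\varepsilon>0$, then $x+\varepsilon m$ is an interior point of $\Omega_t$.
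\end{lemma}

\begin{proof}
The point $x+\varepsilon m$ is interior to $C$. Suppose that $x\in\sigma$ and $x+\varepsilon m\in\sigma'$. The form $\varphi_\sigma-\varphi_{\sigma'}$ is nonnegative at $x$ and nonpositive at $x+\varepsilon m$. It is therefore nonpositive at $m$, that is, $\delta_{\sigma'}\le\delta_\sigma$.
\end{proof}

It follows that $\Gamma_t$ is a union of nonradial walls that projects bijectively onto $\RR^3/\RR m$. Each ray $\rho$ of $\Gamma_t$ lies in exactly two of these walls, one on each side of the plane spanned by $\rho$ and $m$. By (\ref{jump}) and (\ref{nochord}), no wall of $\Gamma_t$ is a chord.

We next distribute the last term of (\ref{Phi}). By (\ref{g}),
$$a_1a_2M=L_{e_3}+\sum_{\rho\in\mathcal R_1\cup\mathcal R_2}x_3(\rho)L_\rho\ \ge\sum_{\rho\text{ outer},\ \rho\notin H_3}L_\rho.$$
For an outer ray $\rho$ we accordingly put
$$u_\rho=\begin{cases}v_\rho&\text{if }\rho\in H_3,\\ v_\rho-1&\text{otherwise.}\end{cases}$$
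For an inner wall $\tau$ that is not a chord, put $G_\tau=V_\tau$ if both of its rays are inner, and
$$G_\tau=V_\tau-u_\rho r_\rho(q)/d_\tau\quad\text{if }\tau=\langle\rho,q\rangle\text{ with }\rho\text{ outer}.$$
By (\ref{jump}), a nonradial inner wall $\tau$ lies in $\Gamma_t$ for $t$ in an interval of length $J_\tau n_\tau/d_\tau$. Lemma~\ref{L} thus gives
\begin{equation}\label{layers}
\Phi(\varphi)\ge\int_0^\infty\Psi(t)\,dt+\sum_{\tau\text{ radial}}G_\tau J_\tau,
\end{equation}
where chords are omitted from the sum, and
$$\Psi(t)=V(B_t)-\sum_ka_kV(B_t\cap H_k)+\sum_{\tau\subset\Gamma_t\text{ inner}}\frac{d_\tau G_\tau}{n_\tau}.$$

In order to estimate $\Psi(t)$, we discard the rays in the interior of $B_t$.

\begin{lemma}\label{triangulation}
There is a simplicial fan $\mathcal T_t$ with support $B_t$ and without chords, whose rays are the rays of $\Sigma$ in $B_t$ that are outer or lie in $\Gamma_t$.
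\end{lemma}

\begin{proof}
We work in a triangular cross-section of $C$. The outer walls and the walls of $\Gamma_t$ form a plane graph with straight edges. It extends to a triangulation with the same vertices. Choose such a triangulation with the smallest number of chords in $B_t$.

Suppose that there is such a chord. Follow a general path from it to $\Omega_t$, inside the open cross-section. The last triangle met before reaching $\Omega_t$ has an inner vertex, since $\Gamma_t$ contains no chord. The first triangle on the path having an inner vertex $q$ is entered through a chord $\langle\rho,\rho'\rangle$. Let $q'$ be the third vertex of the triangle on the other side of this chord, which also lies in $B_t$. The open segment from $q$ to $q'$ is interior to the cross-section, so it crosses the open chord. We can therefore replace $\langle\rho,\rho'\rangle$ by $\langle q,q'\rangle$, contradicting minimality.
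\end{proof}

The outer walls of $\mathcal T_t$ are the outer walls of $\Sigma$ in $B_t$, and all inner rays of $\mathcal T_t$ lie in $\Gamma_t$. Since $P$ is convex and contains the points $v_\rho\rho$, we have
\begin{equation}\label{volume}
V(B_t)\ge\sum_{\sigma\in\mathcal T_t\text{ maximal}}d_\sigma\prod_{\rho\in\sigma}v_\rho.
\end{equation}

For a maximal cone $\sigma=\langle\rho_1,\rho_2,\rho_3\rangle$ of $\mathcal T_t$, we write
$$d_\sigma m=n_1\rho_1+n_2\rho_2+n_3\rho_3.$$
The $n_i$ are integers, and $|n_i|=n_\tau$ for the wall $\tau$ opposite to $\rho_i$. They are not all nonnegative, since $m\notin B_t$. Moreover, Lemma~\ref{star} implies:
\begin{equation}\label{sign}
\text{if }\rho_i\text{ lies in }\Gamma_t,\text{ then }n_j<0\text{ or }n_k<0.
\end{equation}

\subsection{A correction term}
Let $\pi\colon\RR^3\to H_3$ be the projection along $m$. If $m_3=1$, a \emph{sector} is the relative interior of a wall $\tau\subset H_3$ of $\Sigma$ with $d_\tau=1$. If $m_3>1$, there are no sectors. A ray $q$ of $\Sigma$ \emph{lies over} the sector $S$ if $\pi(q)\in S$. We call such a ray \emph{weighted}.

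\begin{lemma}\label{Farey}
Let $q$ be a ray over a sector $S$.
\begin{enumerate}
\item[i)] We have $x_k(q)\ge x_3(q)\ge1$ for all $k$. In particular, $q$ is inner.
\item[ii)] If $\rho$ is a ray with $\pi(\rho)\in C$ and $|\det(\rho,q,m)|=1$, then $\pi(\rho)\in\overline S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $q=\pi(q)+x_3(q)m$, and $S$ contains no ray of $\Sigma$. This proves i). For ii), use the two rays of $\overline S$ as a basis of $\ZZ^3\cap H_3$. Both coordinates of $\pi(q)$ are positive. A point of $C\cap H_3$ outside $\overline S$ has one positive and one negative coordinate. Its determinant with $\pi(q)$ thus has absolute value at least $2$ if it is a lattice point.
\end{proof}

The \emph{weight} of a weighted ray $q$ is
$$w_q=1-\frac1{x_3(q)}\in[0,1).$$
No wall of $\mathcal T_t$ containing $q$ is radial. Indeed, by Lemma~\ref{star} its other ray would lie over the same sector as $q$, and outside $\Gamma_t$; this is impossible, since that ray would be inner. We may thus define
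$$b_q(t)=\sum_{\sigma=\langle q,\rho_2,\rho_3\rangle\in\mathcal T_t}\frac{d_\sigma}{n_2n_3},$$
which is $0$ if $q$ does not lie in $\Gamma_t$. We say that a wall $\tau$ of $\Sigma$ containing $q$ is \emph{forward} at $q$ if it contains $q+\varepsilon m$ for small $\varepsilon>0$. There is at most one such wall, and it is radial.

\begin{lemma}\label{balancing}
If $q$ is weighted, then $\int_0^\infty b_q(t)\,dt\le J_\tau$, where $\tau$ is the forward wall at $q$. If there is no such wall, the integral is nonpositive.
\end{lemma}

\begin{proof}
Choose a linear form $\lambda$ with $\lambda(q)=0$ and $\lambda(m)=1$. For $\sigma=\langle q,\rho_2,\rho_3\rangle$ positively oriented, we have $d_\sigma=n_2\lambda(\rho_2)+n_3\lambda(\rho_3)$, and hence
$$\frac{d_\sigma}{n_2n_3}=\frac{\lambda(\rho_2)}{\det(q,\rho_2,m)}-\frac{\lambda(\rho_3)}{\det(q,\rho_3,m)}.$$
The sum defining $b_q(t)$ therefore telescopes. Its cones run around $q$ from one wall of $\Gamma_t$ to the other, avoiding the direction of $m$. We obtain
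$$b_q(t)=-\sum_{\tau=\langle q,\rho\rangle\subset\Gamma_t}\frac{\lambda(\rho)}{n_\tau}.$$
The differences $\varphi_\sigma-\varphi_{\sigma'}$ around $q$ add up to zero. This gives the balancing condition $\sum_{\tau=\langle q,\rho\rangle}J_\tau\rho/d_\tau\in\RR q$, the sum being over walls of $\Sigma$. Hence
$$\int_0^\infty b_q(t)\,dt=-\sum_{\tau=\langle q,\rho\rangle\text{ nonradial}}J_\tau\frac{\lambda(\rho)}{d_\tau}=\sum_{\tau=\langle q,\rho\rangle\text{ radial}}J_\tau\frac{\lambda(\rho)}{d_\tau}.$$
For a radial wall, write $d_\tau m=l\rho+l'q$ with $l,l'\in\ZZ$. Then $\lambda(\rho)/d_\tau=1/l$, and $l>0$ exactly when $\tau$ is forward at $q$.
\end{proof}

\subsection{The estimate at a fixed level}
The following is the main step.

\begin{proposition}\label{level}
For every $t$ as above, we have
$$\Psi(t)+\sum_{q\ \mathrm{weighted}}w_qb_q(t)\ge0.$$
\end{proposition}

\begin{proof}
We first distribute the wall terms of $\Psi(t)$ among the maximal cones of $\mathcal T_t$.

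Let $\tau=\langle\rho,q\rangle$ be an inner wall of $\Gamma_t$ with $\rho$ outer. On the side of $\tau$ away from $m$, the cones of $\mathcal T_t$ around $\rho$ are
$$\sigma_l=\langle\rho,q_{l-1},q_l\rangle,\qquad1\le l\le r,$$
where $\langle\rho,q_0\rangle$ is an outer wall, say in $H_k$, and $q_r=q$. Put $N_l=|\det(\rho,q_l,m)|\ge1$. We have $d_{\sigma_l}m\equiv N_{l-1}q_l-N_lq_{l-1}$ modulo $\rho$, and the $k$-th coordinate gives
$$\frac{d_{\sigma_l}}{N_{l-1}N_l}=\frac{a_kx_k(q_l)}{N_l}-\frac{a_kx_k(q_{l-1})}{N_{l-1}}.$$
Define
$$\gamma_{\rho,\sigma_1}=\frac{a_k(x_k(q_1)-1)}{N_1},\qquad
\gamma_{\rho,\sigma_l}=\frac{d_{\sigma_l}+a_k(N_l-N_{l-1})}{N_{l-1}N_l}\quad\text{for }l\ge2.$$
These numbers add up to $a_k(x_k(q)-1)/n_\tau$. Since $d_\tau V_\tau\ge u_\rho$, it follows that
$$\frac{d_\tau G_\tau}{n_\tau}\ge-u_\rho\sum_l\gamma_{\rho,\sigma_l}.$$
Note also that
\begin{equation}\label{gamma}
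\gamma_{\rho,\sigma_l}\le\frac{d_{\sigma_l}+N_l-1}{N_{l-1}N_l}\le\frac{d_{\sigma_l}}{N_{l-1}}\quad\text{for }l\ge2.
\end{equation}
For an outer ray $\rho$ not in $\Gamma_t$, we put $\gamma_{\rho,\sigma}=0$.

Call a wall of $\mathcal T_t$ \emph{marked} if its two rays lie over the same sector. For a maximal cone $\sigma=\langle\rho_1,\rho_2,\rho_3\rangle$ of $\mathcal T_t$, with $d=d_\sigma$, put
\begin{multline*}
E_\sigma=d\,v_{\rho_1}v_{\rho_2}v_{\rho_3}-\sum_ka_kV(\sigma\cap H_k)-\sum_{\rho_i\text{ outer}}u_{\rho_i}\gamma_{\rho_i,\sigma}\\
+\sum_{\rho_i\text{ weighted}}\frac{w_{\rho_i}d}{n_jn_k}-\sum_{\langle\rho_j,\rho_k\rangle\text{ marked}}\frac1{n_i}.
\end{multline*}
In the sum of the $E_\sigma$, the two terms coming from a marked wall not in $\Gamma_t$ cancel. A marked wall $\tau\subset\Gamma_t$ contributes $1/n_\tau\le d_\tau G_\tau/n_\tau$. Together with (\ref{volume}), this shows that
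$$\Psi(t)+\sum_qw_qb_q(t)\ge\sum_\sigma E_\sigma.$$
We prove that every $E_\sigma$ is nonnegative. Since $\mathcal T_t$ has no chords, either $\sigma$ is spanned by an outer wall and an inner ray, or it has at most one outer ray.

\smallskip
\noindent\emph{Case 1: $\tau=\langle\rho_1,\rho_2\rangle$ is an outer wall, contained in $H_k$.}
Put $q=\rho_3$, $h=x_k(q)$, $v=v_{\rho_1}$ and $v'=v_{\rho_2}$. Then $d=hd_\tau$ and $n_3=m_kd_\tau>0$, and no wall of $\sigma$ is marked. The first two terms of $E_\sigma$ add up to at least
$$(h-1)vv'd_\tau.$$
The number $\gamma_{\rho_1,\sigma}$ is zero unless $n_2<0$, in which case it is at most $a_k(h-1)/|n_2|$. The same holds with the indices $1$ and $2$ exchanged.

Suppose first that $n_1,n_2<0$. The term coming from $q$, if there is one, is nonnegative. It is thus enough to have $a_k(u_{\rho_1}+u_{\rho_2})\le vv'd_\tau$. This holds if $k\ne3$, since then $u_{\rho_1}+u_{\rho_2}\le v+v'-1$. It also holds if $m_kd_\tau\ge2$. Otherwise the relative interior of $\tau$ is a sector, $q$ lies over it, and $w_qd=h-1$. Then
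$$E_\sigma\ge(h-1)\Big(v-\frac1{|n_1|}\Big)\Big(v'-\frac1{|n_2|}\Big)\ge0.$$

By symmetry, it remains to treat $n_2<0\le n_1$. If $q$ is not weighted, we conclude from $u_{\rho_1}\le v$. If it is weighted, then $n_1\ge1$, and $w_qh\le h-1$ by Lemma~\ref{Farey}~i). Hence
$$E_\sigma\ge(h-1)\Big(vd_\tau-\frac{u_{\rho_1}+d_\tau}{|n_2|}\Big).$$
This is nonnegative unless $\rho_1\in H_3$ and $n_2=-1$. In that situation Lemma~\ref{Farey}~ii) places $\pi(\rho_1)$ in the closure of the sector of $q$. Then $\pi(\rho_2)=n_1\pi(\rho_1)+n_3\pi(q)$ lies in this sector, which is impossible since $\rho_2$ is outer.

\smallskip
\noindent\emph{Case 2: after renumbering, $\langle\rho_1,\rho_2\rangle$ is marked and $n_3>0$.}
By (\ref{sign}) we have $n_1,n_2<0$. Therefore $\rho_3$ lies over the same sector as $\rho_1$ and $\rho_2$, and all three walls of $\sigma$ are marked. With $y_i=1/|n_i|\le1$, we get
$$E_\sigma\ge d-\frac d{n_3}(w_{\rho_1}y_2+w_{\rho_2}y_1)+d\,w_{\rho_3}y_1y_2+y_1+y_2-\frac1{n_3}.$$
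If $n_3\ge2$, this is at least
$$d\Big(1-\frac{y_1+y_2}2\Big)+y_1+y_2-\frac12>0.$$
If $n_3=1$, then $\rho_3=dm+|n_1|\rho_1+|n_2|\rho_2$, so $w_{\rho_3}\ge w_{\rho_1},w_{\rho_2}$. It follows that
$$E_\sigma\ge d(1-y_1)(1-y_2)+y_1+y_2-1\ge y_1y_2>0.$$

\smallskip
\noindent\emph{Case 3: all other cones.}
Now $\sigma$ has at most one outer ray, and its marked walls contribute positively. Define the \emph{cost} of $\rho_i$ to be $\gamma_{\rho_i,\sigma}$ if $\rho_i\in H_3$, to be $-w_{\rho_i}d/(n_jn_k)$ if $\rho_i$ is weighted, and to be $0$ otherwise. For an outer ray $\rho$, we have $(v_\rho-1)\gamma_{\rho,\sigma}\le(v_\rho-1)d$ by (\ref{gamma}). Hence $E_\sigma$ is at least $d$, minus the three costs, plus the terms from the marked walls.

A ray $\rho_i$ can have positive cost only if $n_jn_k<0$. Its cost is then at most $d/\max\{n_j,n_k\}$, again by (\ref{gamma}). We are therefore done if at most one cost is positive. The three products $n_jn_k$ cannot all be negative, so we may assume that exactly $\rho_1$ and $\rho_2$ have positive cost. Then $n_1$ and $n_2$ have the sign opposite to that of $n_3$. In particular, $\pi(\rho_3)$ is a positive linear combination of $\pi(\rho_1)$ and $\pi(\rho_2)$.

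Suppose that $n_3<0$. By (\ref{sign}), the ray $\rho_3$ is not in $\Gamma_t$, so it is outer. Thus $\rho_1$ and $\rho_2$ are weighted. They lie over different sectors, since otherwise $\rho_3$ would be weighted too. Lemma~\ref{Farey}~ii) gives $|n_3|\ge2$. Each of the two costs is then at most $d/2$, and $E_\sigma\ge0$. The same bound on the costs holds if $n_3\ge2$.

Finally, suppose that $n_3=1$. At least one of $\rho_1,\rho_2$ is weighted; say $\rho_2$ lies over $S$. By Lemma~\ref{Farey}~ii) we have $\pi(\rho_1)\in\overline S$. Since we are not in Case~2, the ray $\rho_1$ is not weighted, so $\rho_1\in H_3$. The ray $\rho_3=dm+|n_1|\rho_1+|n_2|\rho_2$ lies over $S$. Hence $\langle\rho_2,\rho_3\rangle$ is marked, and $w_{\rho_3}\ge w_{\rho_2}$. With $y_i=1/|n_i|$, the first inequality in (\ref{gamma}) gives
\begin{align*}
E_\sigma&\ge d-\big(1+(d-1)y_2\big)-d\,y_1(1-y_2)+y_1\\
&=(d-1)(1-y_1)(1-y_2)+y_1y_2>0.\qedhere
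\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{key}}\label{end}
Combining (\ref{layers}), Proposition~\ref{level} and Lemma~\ref{balancing}, we obtain
$$\Phi(\varphi)\ge\sum_{\tau\text{ radial}}\Big(G_\tau-\sum_qw_q\Big)J_\tau.$$
Here chords are omitted, and the inner sum runs over the weighted rays at which $\tau$ is forward. We check that each coefficient is nonnegative.

Suppose that both rays of $\tau$ are inner, so that $G_\tau\ge1$. If $\tau$ is forward at both of them, then their images under $\pi$ point in opposite directions, and they cannot both be weighted. The inner sum thus has at most one term.

Suppose now that $\tau=\langle\rho,q\rangle$ with $\rho$ outer. Lemma~\ref{L} gives $G_\tau\ge v_\rho-u_\rho\ge0$. If $q$ is weighted and $\tau$ is forward at $q$, then $m$ lies in the relative interior of $\tau$. Hence $\pi(\rho)$ is a negative multiple of $\pi(q)$, which forces $\rho\notin H_3$. Therefore $G_\tau\ge1>w_q$.

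This proves Theorem~\ref{key}, and with it Theorem~\ref{main}. \qed

\section{Sums and the case of equality}

\subsection{Proof of Corollary~\ref{sums}}
A sum of convenient nondegenerate polynomials in disjoint sets of variables is again convenient and nondegenerate. Its function $\nu$ is the sum of those of the summands. Formula (\ref{spectrum}) holds in any number $n$ of variables, with $3$ replaced by $n$, and shows that $\Sp(t)$ is multiplicative under such sums. Both sides of the inequality in Conjecture~\ref{conj} are therefore additive. They both vanish for $x^2$. After adding squares, we may thus assume that each summand has exactly three variables, and apply Theorem~\ref{main}. \qed

\subsection{An example}

\begin{example}\label{example}
The polynomial $g=x+y+x^4y^3$ is convenient and nondegenerate, with $\mu=6$. The lattice points of its Newton polygon in the open quadrant are $(1,1)$, of Newton degree $1/2$, and $(2,1)$, $(2,2)$, $(3,2)$, $(4,3)$, of Newton degree $1$. By symmetry, its spectrum is $\frac12,1,1,1,1,\frac32$. Hence $f=g+z^2$ has spectrum
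$$1,\ \tfrac32,\ \tfrac32,\ \tfrac32,\ \tfrac32,\ 2.$$
The variance is $1/12$, so equality holds in Theorem~\ref{main}. This is not the spectrum of a weighted homogeneous polynomial in three variables: an isolated singularity with $\mu=6$ is simple, and hence has $\alpha_1>1$.
\end{example}

\begin{thebibliography}{JKSY26}

\bibitem[Ba00]{Batyrev}
V.~Batyrev, \emph{Stringy Hodge numbers and Virasoro algebra}, Math. Res. Lett. \textbf{7} (2000), 155--164.

\bibitem[BKL26a]{BKLa}
E.~Becerra, L.~Katzarkov, and E.~Lupercio, \emph{A counterexample to Hertling's variance conjecture}, preprint arXiv:2612.09166 (2026).

\bibitem[BKL26b]{BKLb}
E.~Becerra, L.~Katzarkov, and E.~Lupercio, \emph{The geometry of spectral variance}, preprint arXiv:2612.15244 (2026).

\bibitem[Br02]{Br02}
T.~Br\'elivet, \emph{Variance of the spectral numbers and Newton polygons}, Bull. Sci. Math. \textbf{126} (2002), 333--342.

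\bibitem[Br04]{Br04}
T.~Br\'elivet, \emph{The Hertling conjecture in dimension 2}, preprint arXiv:math/0405489 (2004).

\bibitem[Bro88]{Broughton}
S.~A.~Broughton, \emph{Milnor numbers and the topology of polynomial hypersurfaces}, Invent. Math. \textbf{92} (1988), 217--241.

\bibitem[Di01]{Dimca}
A.~Dimca, \emph{Monodromy and Hodge theory of regular functions}, in: New developments in singularity theory (Cambridge, 2000), Kluwer, Dordrecht, 2001, 257--278.

\bibitem[Do18]{Do18}
A.~Douai, \emph{Global spectra, polytopes and stacky invariants}, Math. Z. \textbf{288} (2018), 889--913.

\bibitem[Do26]{Do26}
A.~Douai, \emph{On the lower bounds of the variance of a reflexive polytope}, preprint arXiv:2611.41076 (2026).

\bibitem[Fu93]{Fulton}
W.~Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies 131, Princeton University Press, 1993.

\bibitem[He01]{Hertling}
C.~Hertling, \emph{Frobenius manifolds and variance of the spectral numbers}, in: New developments in singularity theory (Cambridge, 2000), Kluwer, Dordrecht, 2001, 235--255.

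\bibitem[JKSY26]{JKSY}
S.-J.~Jung, I.-K.~Kim, M.~Saito, and Y.~Yoon, \emph{Some remarks on Hertling's conjecture on variance}, preprint arXiv:2612.34914 (2026).

\bibitem[Ko76]{Kouchnirenko}
A.~G.~Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem[LW90]{LW}
A.~Libgober and J.~Wood, \emph{Uniqueness of the complex structure on K\"ahler manifolds of certain homotopy types}, J. Differential Geom. \textbf{32} (1990), 139--154.

\bibitem[MT13]{MT}
Y.~Matsui and K.~Takeuchi, \emph{Monodromy at infinity of polynomial maps and Newton polyhedra} (with an appendix by C.~Sabbah), Int. Math. Res. Not. (2013), no.~8, 1691--1746.

\bibitem[Sab06]{Sabbah}
C.~Sabbah, \emph{Hypergeometric periods for a tame polynomial}, Port. Math. \textbf{63} (2006), 173--226.

\bibitem[Sai00]{Saito}
M.~Saito, \emph{Exponents of an irreducible plane curve singularity}, preprint arXiv:math/0009133 (2000).

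\end{thebibliography}

\end{document}
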